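\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tx}{\widetilde{x}}

\title[Shift operators preserve the Floer connection]{A short proof that shift
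operators preserve the connection on equivariant symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Hamiltonian action of a torus $T$, Liebenschutz-Jones constructed a
connection and shift operators on $(S^1\times T)$-equivariant Floer cohomology
and showed that they commute. We give a short proof of this theorem. We express
the connection by intersecting loops in the Borel quotient for $T$ with a
divisor. The Seidel map does not move these loops, so it commutes with the
connection on the cochain complex. Compatibility with continuation maps and
flatness of the connection both follow from one local cancellation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Connections on equivariant symplectic cohomology}

Floer cohomology has a version which is equivariant for the rotation of loops.
Givental proposed that it should be a $D$-module, in which the differential
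operators act as equivariant classes of degree two on a cover of the loop space
\cite{Giv95}. Iritani realised this proposal in an algebraic model for toric
complete intersections \cite{Iri06}. In Hamiltonian Floer theory, Seidel
constructed a connection which differentiates in one Novikov variable
\cite{Sei18}.

Liebenschutz-Jones extended Seidel's construction to several variables and to
manifolds with symmetry \cite{LJ21}. Let $M$ be a closed or convex symplectic
manifold with a Hamiltonian action of a torus $T$ and a fixed point $\mu$, as in
Section~\ref{sec:assumptions}. The group $\hT=S^1_0\times T$ acts on loops in
$M$, the first factor by rotation. There are equivariant Floer cohomology groups
$FH^*_{\hT}(M,\lambda)$, whose direct limit over the slope $\lambda$ is the
equivariant symplectic cohomology $SH^*_{\hT}(M)$. Each $\alpha\in H^2(M;\Z)$
gives an endomorphism $\nabla_\alpha$ of these groups with
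\begin{equation}\label{eq:leibniz}
 \nabla_\alpha(q^Ax)=q^A\nabla_\alpha x+\alpha(A)\,y_0\,q^Ax
 \qquad\text{for }A\in H_2(M;\Z),
\end{equation}
where $y_0\in H^2(B\hT)$ is the equivariant parameter of $S^1_0$.

\subsection{Shift operators}

A cocharacter $\sigma:S^1\to T$ twists loops in $M$. The effect on Floer
cohomology is the Seidel map, defined in \cite{Sei97} for closed manifolds, in
\cite{Rit14} for convex manifolds, and equivariantly in \cite{LJ20}. From it
one obtains a \emph{shift operator} $\Sh_\sigma$. The corresponding operators on
quantum cohomology commute with the quantum connection \cite{MO19,Iri17}; see
\cite{CCL25} for a non-abelian version. Those results belong to algebraic
geometry and do not cover Floer cohomology at arbitrary slope. The Floer
statement is the main theorem of \cite{LJ21}, and we reprove it.

\begin{theorem}[{Flatness \cite[Theorems 1.6 and 4.8]{LJ21}}]\label{thm:main}
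Let $\alpha,\beta\in H^2(M;\Z)$, and let $\sigma,\sigma'$ be cocharacters of
nonnegative slope. On $FH^*_{\hT}(M,\lambda)$ we have
\[
 \Sh_\sigma\nabla_\alpha=\nabla_\alpha\Sh_\sigma,\qquad
 \nabla_\alpha\nabla_\beta=\nabla_\beta\nabla_\alpha,\qquad
 \Sh_\sigma\Sh_{\sigma'}=\Sh_{\sigma+\sigma'}.
\]
On $SH^*_{\hT}(M)$ these identities hold for all cocharacters.
\end{theorem}

\subsection{Loops in the Borel quotient}

The difficult identity is the first. In \cite{LJ21} the connection is defined
using a cycle in $E\hT\times_{\hT}M$, and the Seidel map does not carry such a
cycle to another of the same kind. The cycles on its two sides are therefore
compared inside a clutching bundle over $S^2$. This takes an equivariant
Mayer--Vietoris argument and several homotopies \cite[Section 4.13 and
Appendix A]{LJ21}, in addition to the proof that the connection commutes with
continuation maps.

We place the cycle in $Y=E\hT\times_TM$ instead, and we do not ask it to be
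invariant under $S^1_0$. A point $e\in E\hT$ and a loop $x$ in $M$ determine the
loop $t\mapsto[(t,1)\cdot e,\,x(t)]$ in $Y$, and the connection is a count of
intersections with such loops. The Seidel map leaves these loops unchanged,
because
\begin{equation}\label{eq:key}
 [(t,\sigma(t))\cdot e,\ \sigma(t)^{-1}x(t)]=[(t,1)\cdot e,\ x(t)]
 \qquad\text{in }Y.
\end{equation}
It therefore commutes with the connection exactly, with the same cycle on both
sides. The freedom to use a non-invariant cycle costs nothing, since it is
covered by the argument for continuation maps, which is needed in any case.

Several ingredients are borrowed. Transporting all auxiliary data along the
Seidel map is the method of \cite{Sei97}. Selecting a point of the loop by means
of the classifying space, and correcting by a weight where this fails, comes
from \cite{Sei18,LJ20,LJ21}. We arrange these two terms into a single cycle in
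the space of filled loops (Lemma~\ref{lem:cancel}), as Givental's picture
suggests. Our contribution is the use of $Y$ and \eqref{eq:key}, and the
resulting proof.

\subsection{Notation and foundations}

We write $S^1=\R/\Z$ and use integer coefficients. The fixed point $\mu$ is
omitted from the symbols $\nabla^\mu_\alpha$ and $\Sh^\mu_\sigma$ of
\cite{LJ21}. We take as given the constructions of Floer cohomology,
continuation maps and the Seidel map (Section~\ref{sec:floer}), and the standard
analysis of Floer cylinders with marked points (Section~\ref{sec:moduli}). No
result about the connection is quoted.

The cochain formula for the connection in \cite{LJ21} leaves one homotopy
implicit, although it is needed to obtain a chain map for general data. We
include it. Section~\ref{sec:compare} identifies this term, and shows that a
suitable choice of data removes it to any finite order.

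\subsection{Outline}

\begin{description}
\item[Section \ref{sec:floer}] We recall equivariant Floer cohomology and its
shift operators.
\item[Section \ref{sec:connection}] We construct the connection, show that it
commutes with continuation maps, and compare it with the formula of \cite{LJ21}.
\item[Section \ref{sec:flat}] We prove Theorem~\ref{thm:main}.
\end{description}

\section{Equivariant Floer cohomology}\label{sec:floer}

This section fixes the setting, which is that of \cite{LJ21}. For Floer theory
over a parameter space, see also \cite{Hut08,BO17}.

\subsection{Assumptions}\label{sec:assumptions}

The symplectic manifold $(M,\omega)$ is connected. It is either closed, or
convex with radial coordinate $R$ at infinity and with arbitrarily large slopes
that are not Reeb periods. It is \emph{nonnegatively monotone}: spheres of
positive area have $c_1\ge0$. The $k$-dimensional torus $T$ acts in a
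Hamiltonian way and fixes $\mu\in M$. For each cocharacter $\sigma$, the
Hamiltonian $K^\sigma$ of the resulting circle action, normalised by
$K^\sigma(\mu)=0$, equals $\kappa^\sigma R+\text{constant}$ at infinity. The
number $\kappa^\sigma$ is the \emph{slope} of $\sigma$; for closed $M$ all
slopes are taken to be zero. Finally, either $M$ is simply connected or the
action is trivial.

\subsection{The cochain complex}

A \emph{model} is the space $E=(S^\infty)^{k+1}$, with $\hT$ acting through an
isomorphism $\hT\to(S^1)^{k+1}$ whose zeroth component is the projection to
$S^1_0$. Write $e^i_j$ for the $j$-th coordinate on the $i$-th sphere, with
$i,j\ge0$. We use the negative gradient flow of $\sum_{i,j}j|e^i_j|^2$, which
descends to a Morse function on $B\hT=E/\hT$. Smoothness and genericity are
understood on the finite stages $(S^{2N+1})^{k+1}$.

A \emph{filling} of a contractible loop $x$ is a map $f:[0,1]\times S^1\to M$
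with $f(0,t)=\mu$ and $f(1,t)=x(t)$. Two fillings are equivalent if together
they form a null-homologous sphere. Write $\tx$ for a loop with a class of
fillings. Let $\cX$ be the space of pairs $(e,\tx)$ modulo the action
\begin{equation}\label{eq:action}
 (a,g)\cdot(e,x)=\big((a,g)^{-1}\cdot e,\ g\,x(\,\cdot-a)\big),
 \qquad (a,g)\in\hT,
\end{equation}
which acts on fillings in the same way.

A \emph{Floer datum} $\cD=(E,H,J)$ of slope $\lambda$ consists of a model,
Hamiltonians $H_{e,t}$ of slope $\lambda$, and convex compatible almost complex
structures $J_{e,t}$. These are invariant under
$(e,t,m)\mapsto((a,g)^{-1}\cdot e,\,t+a,\,gm)$, constant along flowlines near
critical points, and regular. The \emph{generators} are the points
$\bx=[\epsilon,\tx]\in\cX$ where $\epsilon$ is a critical point and $x$ is an
orbit of $H_\epsilon$. They span the complex $FC^*(\cD)$, which is Novikov
completed over each critical point of $B\hT$ and is the product over these
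critical points. The Novikov ring acts by
$q^A[\epsilon,\tx]=[\epsilon,(-A)\#\tx]$.

Let $\cM(\bx^-,\bx^+)$ be the space of $\hT$-orbits of pairs $(v,u)$ from
$\bx^-$ to $\bx^+$. Here $v$ is a flowline in $E$, the cylinder $u$ solves
Floer's equation for $(H_{v(s)},J_{v(s)})$, and $\tx^+=u\#\tx^-$. We do not
divide by translation, so this is an oriented manifold of dimension
$|\bx^-|-|\bx^+|$. The coefficient of $\bx^-$ in $d\bx^+$ counts its isolated
translation orbits. The \emph{slice at $s$} of a solution is the point
$[v(s),u(s,\cdot)]\in\cX$, filled by $\tx^-$ together with
$u|_{(-\infty,s]\times S^1}$.

\subsection{Continuation maps}\label{sec:continuation}

Let $\cD^\pm$ be Floer data with slopes $\lambda^-\ge\lambda^+$. We allow the
models to differ, because the shift operator changes the model. Choose a smooth
equivariant map $\psi:E^-\to E^+$. It exists and is unique up to homotopy, since
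the actions are free and $E^+$ is contractible. For $s\le0$ choose a monotone
homotopy of data on $E^-$, equal to $\cD^-$ for $s\ll0$ and to $\psi^*\cD^+$
near $s=0$. For $s\ge0$ use $\cD^+$.

A continuation solution consists of half flowlines $v^-:(-\infty,0]\to E^-$ and
$v^+:[0,\infty)\to E^+$, slowed to a halt near $s=0$ and satisfying
$v^+(0)=\psi(v^-(0))$, and a solution $u$ of the resulting $s$-dependent Floer
equation. Denote the moduli spaces by $\cM_\varphi(\bx^-,\bx^+)$. Their isolated
points define $\varphi:FC^*(\cD^+)\to FC^*(\cD^-)$.

On cohomology these maps are independent of choices and closed under
composition, and the map from a datum to itself is the identity. They define
$FH^*_{\hT}(M,\lambda)$ and the direct limit $SH^*_{\hT}(M)$. The half flowlines
are the usual Morse model for $\psi^*$. By functoriality, they give the same
identification of different models as the passage through $E^-\times E^+$ in
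\cite[Remark 3.2]{LJ21}.

\subsection{Shift operators}\label{sec:shift}

Given a cocharacter $\sigma$, let $E^\sigma$ be the space $E$ on which $(a,g)$
acts as $(a,g\sigma(a))$ did before. Set
\[
 (\sigma^*H)_{e,t}=(H_{e,t}-K^\sigma)\circ\sigma(t),\qquad
 (\sigma^*J)_{e,t}=\sigma(t)^*J_{e,t}.
\]
Then $\sigma^*\cD=(E^\sigma,\sigma^*H,\sigma^*J)$ is a Floer datum of slope
$\lambda-\kappa^\sigma$. Make the substitutions
\[
 x(t)\mapsto\sigma(t)^{-1}x(t),\quad f(r,t)\mapsto\sigma(t)^{-1}f(r,t),\quad
 u(s,t)\mapsto\sigma(t)^{-1}u(s,t),
\]
leaving points and flowlines of $E$ alone. As in \cite{Sei97,Rit14}, they
identify the generators and the coherently oriented moduli spaces of $\cD$ with
those of $\sigma^*\cD$. The result is an isomorphism of complexes
\[
 F_\sigma:FC^*(\cD)\to FC^*(\sigma^*\cD),
\]
which shifts the degree. In \cite{LJ21} it is the composite of the equivariant
Floer Seidel map with $(B\widehat\sigma)^*$. The same substitutions apply to
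continuation solutions, so $F_\sigma$ commutes with continuation maps. The
formulae also give $F_\sigma F_{\sigma'}=F_{\sigma+\sigma'}$.

If $\kappa^\sigma\ge0$, the \emph{shift operator} on $FH^*_{\hT}(M,\lambda)$ is
$\Sh_\sigma=\varphi\circ F_\sigma$, where $\varphi$ continues from
$\sigma^*\cD$ to $\cD$. On $SH^*_{\hT}(M)$ it is defined for every $\sigma$, as
the direct limit of the maps $F_\sigma$.

\section{The connection}\label{sec:connection}

\subsection{Connection data}

Let $Y=E\times_TM$, so that $[g\cdot e,m]=[e,gm]$ for $g\in T$, and let
$Y_\mu=E\times_T\{\mu\}$. Write $\theta_te=(t,1)\cdot e$. A pair $(e,x)$ with a
filling $f$ determines a loop and a cylinder in $Y$,
\begin{equation}\label{eq:loop}
 \gamma(t)=[\theta_te,x(t)],\qquad \Gamma(r,t)=[\theta_te,f(r,t)].
\end{equation}
The cylinder runs from a loop in $Y_\mu$ to $\gamma$. The action
\eqref{eq:action} only replaces $t$ by $t-a$ in \eqref{eq:loop}.

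\begin{lemma}\label{lem:relative}
Restriction to a fibre is an isomorphism $H^2(Y,Y_\mu)\to H^2(M,\mu)=H^2(M)$.
\end{lemma}

\begin{proof}
The pair $(Y,Y_\mu)$ is a bundle over $E/T\simeq BT$ with fibre $(M,\mu)$. If
$M$ is simply connected, then $H^j(M,\mu)=0$ for $j\le1$, and the Serre spectral
sequence gives the claim. If the action is trivial, use the K\"unneth formula
and $H^0(M,\mu)=H^1(BT)=0$.
\end{proof}

\begin{definition}
A \emph{connection datum} for $\alpha\in H^2(M)$ is a pair $(\xi,\eta)$ as
follows.
\begin{itemize}
\item $\xi$ is a smooth section, with no zeros on $Y_\mu$, of a complex line
bundle $L\to Y$ whose first Chern class restricts to $\alpha$ on a fibre.
\item $\eta:E\to\C$ is a smooth $T$-invariant function with
$\eta(\theta_te)=\exp(2\pi it)\eta(e)$. We call it the \emph{marker}, and also
regard it as a function on $Y$.
\end{itemize}
\end{definition}

Line bundles with a trivialisation over $Y_\mu$ are classified by
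$H^2(Y,Y_\mu)$. By Lemma~\ref{lem:relative}, the pair $(L,\xi|_{Y_\mu})$
therefore exists and is unique up to isomorphism. Markers form a vector space,
which contains the coordinates $e^0_j$. So connection data exist, and
\emph{any two connection data for $\alpha$ are joined by a path}: identify the
line bundles so that the sections agree on $Y_\mu$, and interpolate linearly.

If $\xi$ has no zeros on $\gamma$, the \emph{weight} $w[e,\tx]\in\Z$ is the
signed number of zeros of $\xi$ on $\Gamma$, oriented by $(r,t)$. Zeros are
counted by degree, that is, after a perturbation away from the boundary.

\begin{lemma}\label{lem:weight}
\leavevmode
\begin{enumerate}
\item[(a)] The weight depends only on the class of the filling, and
$w[e,A\#\tx]=w[e,\tx]+\alpha(A)$.
\item[(b)] Take a path in $\cX$ with parameter $\tau$, and suppose that the
weight is defined at both ends. The increase in weight is the signed number of
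zeros of $\xi$ on the cylinder swept out by $\gamma$, oriented by $(\tau,t)$.
This remains true if the connection datum depends on $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $E$ is contractible, the map $(t,m)\mapsto[\theta_te,m]$ is homotopic
to $(t,m)\mapsto[e,m]$ as a map of pairs
$(S^1\times M,S^1\times\{\mu\})\to(Y,Y_\mu)$. It therefore pulls the relative
Chern class of $(L,\xi|_{Y_\mu})$ back to the class induced by $\alpha$. Two
fillings of $x$ glue to a relative cycle. The value of the class on this cycle
is both the difference of the weights and the value of $\alpha$ on the sphere
which the fillings form.

(b) Choose the fillings continuously in $\tau$. They sweep out a map
$[0,1]^2\times S^1\to Y$, and the signed number of zeros on its boundary is
zero. The boundary consists of the two fillings at the ends, the cylinder swept
out by $\gamma$, and a cylinder in $Y_\mu$, which contains no zeros.
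\end{proof}

\subsection{A cycle in the space of filled loops}

Let $P$ be an oriented manifold with a smooth map to $\cX$, and take a
connection datum, which may depend on the point of $P$. The domains of the loops
form a circle bundle $\widehat P\to P$, and \eqref{eq:loop} defines a map
$\widehat P\to Y$. Pull $\xi$ and $\eta$ back to $\widehat P$. On each fibre,
$\eta$ either vanishes identically or is real and positive at exactly one point.
Set
\begin{gather*}
 \cA=\{\xi=0,\ \eta\in[0,\infty)\}\subset\widehat P,\qquad
 \cC=\{\xi=0,\ \eta=0\}\subset\widehat P,\\
 \cZ=\{\eta=0\}\subset P.
\end{gather*}
Assume that these equations are transverse. Then $\cA$ and $\cZ$ have dimension
$\dim P-2$, and $\cC=\partial\cA$ has dimension $\dim P-3$. The set
$\{\eta>0\}$ is a copy of $P\setminus\cZ$ and is oriented accordingly. The
complex coorientations of zero sets then orient $\cA$ and $\cZ$.

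On $\cZ$, the weight is defined and locally constant away from the image of
$\cC$. Projecting $\cA$ to $P$, we obtain a locally finite integral chain
\begin{equation}\label{eq:N}
 \cN(P)=\cA-w\,\cZ.
\end{equation}
If $\dim P=2$, it is a set of weighted points. If $\dim P=3$, it is a union of
weighted arcs and circles.

\begin{lemma}[Cancellation]\label{lem:cancel}
If $\dim P=3$, then $\cN(P)$ has no boundary in $P$.
\end{lemma}

\begin{proof}
Both terms of \eqref{eq:N} have boundary only at the image of $\cC$. Near such a
point, lift the family to pairs $(e,\tx)$, so that $\widehat P=P\times S^1$.
Take oriented coordinates $(\tau,\eta(e))\in\R\times\C$ on $P$; thus $\tau$
orients $\cZ$. The subset of $\widehat P$ on which $\eta\in[0,\infty)$ has
coordinates $(\rho,\tau,t)$, where
\[
 \eta(e)=\rho\exp(-2\pi it),\qquad\rho\ge0.
\]
Its orientation is $d\tau\wedge d\rho\wedge(-dt)=d\rho\wedge d\tau\wedge dt$.
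Hence its boundary is the cylinder $\cZ\times S^1$, oriented by
$-d\tau\wedge dt$.

A point of $\cC$ is a zero of $\xi$ on this cylinder. Let $\delta=\pm1$ be its
sign with respect to $(\tau,t)$. By the last paragraph it contributes $-\delta$
to $\partial\cA$. By Lemma~\ref{lem:weight}(b) it raises the weight by $\delta$
as $\tau$ increases, so it also contributes $-\delta$ to $\partial(w\cZ)$. The
two contributions cancel.
\end{proof}

\subsection{Moduli spaces}\label{sec:moduli}

We need three kinds of family:
\begin{enumerate}
\item[(I)] $P=\cM(\bx^-,\bx^+)$, mapped to $\cX$ by the slice at $0$;
\item[(II)] $P=\R\times\cM_\varphi(\bx^-,\bx^+)$, with the slice at $s\in\R$;
\item[(III)] $P=\R\times\cM(\bx^-,\bx^+)$, with the two slices at $0$ and at
$s\in\R$, each having its own connection datum.
\end{enumerate}
The sets $\cA$, $\cZ$ and $\cC$, and their intersections in case (III), are
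moduli spaces of Floer cylinders with at most two marked points. They are cut
out by conditions on the flowline and incidence conditions at the marked points.
These are the spaces used to define the quantum cap product, with the flowline
and the positions of the marked points as parameters. We use the following
standard facts about them \cite{HS95,PSS96,MS04}. In the convex case, the
maximum principle confines the solutions to a compact set
\cite[Appendix D]{Rit13}.
\begin{itemize}
\item For generic connection data the spaces are cut out transversely, and
neither $\xi$ nor $\eta$ has a zero on the loop of a generator.
\item The spaces of dimension zero are finite. Counting them defines maps of the
completed complexes, by the same energy bounds as for $d$ and $\varphi$.
\item A space of dimension one has finitely many ends. They correspond
bijectively, with the usual signs, to the once-broken solutions which satisfy
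the same conditions.
\end{itemize}
Sphere bubbles do not occur in these dimensions, for the usual reason. All
holomorphic spheres have $c_1\ge0$, so after multiple covers are replaced by
simple spheres the bubbled configurations have codimension at least two. In case
(III) we choose the two markers independently, so that a collision of the marked
points also has codimension two.

Along an end, each slice converges together with its filling to a slice of the
broken solution. The weights which occur are therefore eventually constant and
equal to those of the limit. Consequently, when a one-dimensional chain built
from these spaces has no boundary in $P$, \emph{the signed and weighted count of
its broken solutions is zero}.

\subsection{The connection and continuation maps}

For a generic connection datum for $\alpha$, use the families (I) to define
\begin{equation}\label{eq:nabla}
 \nabla\bx^+=\sum_{|\bx^-|=|\bx^+|+2}\#\cN\big(\cM(\bx^-,\bx^+)\big)\,\bx^-.
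\end{equation}

\begin{proposition}\label{prop:continuation}
The map $\nabla$ is a chain map. If $\nabla^\pm$ are defined on $FC^*(\cD^\pm)$
by any generic connection data for $\alpha$, then $\nabla^-\varphi$ and
$\varphi\nabla^+$ are chain homotopic.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cancel} to the families (I) of dimension three. In a broken
solution, one component carries the slice and is counted by $\nabla$, and the
other is counted by $d$. Hence $d\nabla-\nabla d=0$.

For the second claim, note that $\psi$ induces a map of pairs
$(Y^-,Y^-_\mu)\to(Y^+,Y^+_\mu)$ which is the identity on the fibres $M$. So the
positive connection datum pulls back to a connection datum for $\alpha$ on
$Y^-$. For $s\le0$, choose a path of connection data which equals the negative
datum for $s\ll0$ and this pullback near $s=0$. For $s\ge0$, use the positive
datum on $Y^+$. The two descriptions give the same conditions and weights near
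$s=0$. Achieve transversality by a generic perturbation which tends to zero,
with its derivatives, as $s\to\pm\infty$.

Let $K$ count $\cN(P)$ for the families (II) of dimension two, and apply
Lemma~\ref{lem:cancel} to those of dimension three. On an end where $s$ stays
bounded, a solution counted by $d$ breaks off, and these ends give $dK+Kd$. On
an end where $s\to\pm\infty$, the slice is carried off by a Floer solution for
$\cD^\pm$. These ends give $\varphi\nabla^+$ and $\nabla^-\varphi$, with
opposite signs. Thus $\varphi\nabla^+-\nabla^-\varphi=\pm(dK+Kd)$.
\end{proof}

Taking $\cD^-=\cD^+$ shows that the map on cohomology does not depend on the
connection datum. We obtain well-defined endomorphisms $\nabla_\alpha$ of
$FH^*_{\hT}(M,\lambda)$ and $SH^*_{\hT}(M)$.

The zero set of $\eta$ is a cycle in $B\hT$ dual to $y_0$, so the unweighted
count of $\cZ$ is the action of $y_0$. Multiplication by $q^A$ preserves $\cA$
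and $\cZ$ and lowers every weight by $\alpha(A)$. This proves the Leibniz rule
\eqref{eq:leibniz}.

\subsection{Comparison with the original formula}\label{sec:compare}

In \cite[Sections 4.6 and 4.7]{LJ21} the connection is written as
\begin{equation}\label{eq:LJ}
 y_0\frac{d}{d\alpha}+(\alpha^\mu\ast)-y_0w^{\mathcal B}_\alpha
 \;=\;(\alpha^\mu\ast)-y_0w_\alpha.
\end{equation}
Here $\alpha^\mu\in H^2_{\hT}(M)$ is the lift of $\alpha$ which vanishes at
$\mu$, and it is represented by a cycle $W\subset E\times_{\hT}M$. The map
$w_\alpha$ multiplies each generator by the intersection number of its filling
with $W$; the left side of \eqref{eq:LJ} expands this map in a basis
$\mathcal B$ of fillings. The map $\alpha^\mu\ast$ counts solutions with
$[v(0),u(0,t_0)]\in W$. The angle $-t_0$ is the argument of the point at which a
perturbed half flowline from $v(0)$ reaches the minimum locus in $E$. We match
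these ingredients with ours in turn.

\smallskip\noindent\textbf{The angle.}
The unperturbed flow preserves the argument of $e^0_0$. Let $\eta$ be this
coordinate, composed with the flow over the interval on which it is perturbed,
and multiplied by a suitable constant phase. Then $\eta$ is a marker, and $t_0$
is determined by $\exp(2\pi it_0)\eta(v(0))>0$. The zero set of $\eta$ is the
closure of the perturbed stable manifold which defines the action of $y_0$.

\smallskip\noindent\textbf{The cycle.}
The class $\alpha^\mu$ is the Chern class of a line bundle on $E\times_{\hT}M$
which is trivial over $B\hT\times\{\mu\}$. Take $W$ to be the zero set of a
section with no zeros there, and let $\xi$ be the pullback of this section to
$Y$. Then $\alpha^\mu\ast$ counts $\cA$, and $w_\alpha$ is multiplication by the
weight.

In \cite{LJ21}, $W$ is instead a Morse cycle of stable manifolds. The two
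choices are cobordant, as in \cite{Sch99}: pulling back a zero set by the Morse
flow for a time in $[0,\infty]$ joins it to a Morse cycle, and stable manifolds
of index one join cohomologous Morse cycles. The proof of
Proposition~\ref{prop:continuation} applies with this cobordism in place of the
zero set of the interpolating section. Indeed, Lemma~\ref{lem:cancel} uses only
the coorientation and Lemma~\ref{lem:weight}(b). The latter holds for cycles in
$E\times_{\hT}M$ whether or not they avoid $\mu$, because fillings project to
discs there and the cylinder in $Y_\mu$ collapses. So both choices give the same
map on cohomology.

\smallskip\noindent\textbf{The weight.}
By Lemma~\ref{lem:weight}(b), the weight of the slice at $0$ equals $w(\bx^+)$
minus the intersection number of the half cylinder $\{s\ge0\}$ with $W$. Hence
\begin{equation}\label{eq:h}
 \nabla=(\alpha^\mu\ast)+h-y_0w_\alpha,
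\end{equation}
where $h$ counts the points of $\cZ$ weighted by this intersection number. The
map $h$ is linear over the Novikov ring. It is the homotopy which moves the
intersection with $W$ away from the slice on which the marker vanishes.

Homotopies which separate these two conditions are invoked in \cite{LJ21} under
the name of decoupling, for instance in the proofs of Theorem 3.4 and Lemma 4.13
there. The same separation is needed in \cite[Proposition 4.2]{LJ21}, which
asserts that $[d,\alpha^\mu\ast]=y_0[d,w_\alpha]$, but the homotopy is not
recorded. We therefore read $\alpha^\mu\ast$ as including $h$. That identity
then says precisely that \eqref{eq:h} is a chain map, and \eqref{eq:LJ} is our
map $\nabla$.

One can also remove $h$ to any finite order. Compose $\eta$ with the flow on $E$
for time $-b$, where $b>0$. This translates the solutions in $\cZ$, so the
cochain map $y_0$ is unchanged, while the half cylinder $\{s\ge0\}$ of each is
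replaced by $\{s\ge b\}$. The generators avoid $W$, so any given coefficient of
$h$ vanishes for large $b$. For such a marker, any prescribed finite set of
coefficients of $\nabla$ is given by \eqref{eq:LJ} with no additional term.

\section{Flatness}\label{sec:flat}

\subsection{The Seidel map}

\begin{proposition}\label{prop:seidel}
Let $\sigma$ be any cocharacter. A generic connection datum $(\xi,\eta)$ for
$\cD$ is also one for $\sigma^*\cD$. With this datum on both sides,
$F_\sigma\nabla=\nabla F_\sigma$ on the cochain complex.
\end{proposition}

\begin{proof}
The subgroup $T$ acts on $E^\sigma$ exactly as on $E$. So the two models have
the same pair $(Y,Y_\mu)$, and $\xi$ serves for both. The circle $S^1_0$ acts on
$E^\sigma$ by $\theta^\sigma_te=\sigma(t)\cdot\theta_te$. Since $\eta$ is
$T$-invariant, it is still a marker. For all $e$, $t$ and $m$ we have
\[
 [\theta^\sigma_te,\ \sigma(t)^{-1}m]
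 =[\sigma(t)\cdot\theta_te,\ \sigma(t)^{-1}m]=[\theta_te,\ m].
\]
Thus the substitutions of Section~\ref{sec:shift} change neither the loop
$\gamma$ nor the cylinder $\Gamma$ in \eqref{eq:loop}. The identification of
oriented moduli spaces therefore preserves transversality, the oriented sets
$\cA$ and $\cZ$, and the weights. It preserves every count in \eqref{eq:nabla}.
\end{proof}

\subsection{Two classes}

\begin{proposition}\label{prop:flat}
The maps $\nabla_\alpha$ and $\nabla_\beta$ commute on cohomology.
\end{proposition}

\begin{proof}
Choose generic connection data for $\alpha$ and $\beta$. In the families (III),
use the first on the slice at $0$ and the second on the slice at $s$. Form the
intersection $\cN_\alpha(P)\cap\cN_\beta(P)$, multiplying the weights. Let $K$
count it when $\dim P=4$.

When $\dim P=5$, the intersection has no boundary in $P$. Indeed, by
transversality a possible boundary point lies on $\cC$ for only one of the two
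data. For the other datum it lies on $\cA\setminus\cC$, or on $\cZ$ at a point
where the weight is locally constant. That stratum is an oriented
three-manifold, and Lemma~\ref{lem:cancel} applies to it.

The ends with $s$ bounded give $dK+Kd$. As $s\to\pm\infty$ the two slices end up
on different components. These ends give $\nabla_\alpha\nabla_\beta$ and
$\nabla_\beta\nabla_\alpha$, with opposite signs. So the commutator is
null-homotopic.
\end{proof}

\begin{remark}
Replace the second connection datum by the condition that $v(s)$ lies on a cycle
in $B\hT$. The same proof then shows that $\nabla_\alpha$ is linear over
$H^*(B\hT)$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\kappa^\sigma\ge0$, Propositions~\ref{prop:continuation}
and~\ref{prop:seidel} give
\[
 \nabla_\alpha\Sh_\sigma=\nabla_\alpha\varphi F_\sigma
 =\varphi\nabla_\alpha F_\sigma=\varphi F_\sigma\nabla_\alpha
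 =\Sh_\sigma\nabla_\alpha
\]
on $FH^*_{\hT}(M,\lambda)$. The second identity is
Proposition~\ref{prop:flat}. For the third, $F_\sigma$ commutes with
continuation maps and these compose, so
\[
 \Sh_\sigma\Sh_{\sigma'}=\varphi F_\sigma\,\varphi F_{\sigma'}
 =\varphi\varphi\,F_\sigma F_{\sigma'}=\varphi F_{\sigma+\sigma'}
 =\Sh_{\sigma+\sigma'}.
\]

On $SH^*_{\hT}(M)$, the operator $\Sh_\sigma$ is the direct limit of the maps
$F_\sigma$. Neither Proposition~\ref{prop:seidel} nor the relation
$F_\sigma F_{\sigma'}=F_{\sigma+\sigma'}$ restricts the slopes of the
cocharacters. Passing to the direct limit gives all three identities for
arbitrary cocharacters.
\end{proof}

\end{document}
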